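\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Sch{{\mathcal S}}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\d{\partial}
\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\kk{{\mathbf k}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite loss of regularity for the planar cubic NLS]
{A cascade in geometric optics and infinite loss of regularity
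for the cubic NLS on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cubic nonlinear Schr\"odinger equation on $\R^2$
exhibits norm inflation with infinite loss of regularity in $H^s$ for
every $s<0$. This was known for $s<-1/3$, and was conjectured in the
full range by Carles, Dumas and Sparber. In the defocusing case we
prove more: given two smooth solutions, an arbitrarily small $H^s$
perturbation of the data of the first produces a solution which
follows the second after an arbitrarily short time. The proof builds a
cascade of resonant interactions between focusing beams, which carries
mass from high to low frequencies with an arbitrarily small power loss.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The cubic nonlinear Schr\"odinger equation on the plane,
\begin{equation}\label{eq:NLS}
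 i\d_t\psi+\frac12\Delta\psi=\mu|\psi|^2\psi,\qquad x\in\R^2,\quad
 \mu=\pm1,\tag{NLS}
\end{equation}
is invariant under scaling and under Galilean transformations, and both
preserve the $L^2$ norm. In the defocusing case $\mu=1$, Schwartz data
give global Schwartz solutions, and the flow extends continuously to
$L^2$ by a theorem of Dodson \cite{Do}.

Below $L^2$ the equation is unstable. After the work of Christ,
Colliander and Tao \cite{CCT}, norm inflation in $H^s$ was proved for
all $s<0$ by Kishimoto \cite{Ki} and by Oh \cite{Oh}. Recently Wang
\cite{Wa} constructed solutions with data in $H^s\setminus L^2$ whose
$H^s$ norm blows up in finite time. These results measure the solution
in the same space as the data. They leave open the possibility that the
flow is continuous into a weaker space, for instance into
distributions. The following property excludes this.

\begin{definition}
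There is \emph{norm inflation with infinite loss of regularity} at
$\varphi\in H^s(\R^2)$ if there exist $\varphi_k\in\Sch(\R^2)$
converging to $\varphi$ in $H^s$, and positive times $t_k\to0$, such
that the solutions $\psi_k$ with data $\varphi_k$ are smooth on
$[0,t_k]$ and
\[
 \|\psi_k(t_k)\|_{H^\sigma(\R^2)}\to+\infty,\qquad\forall\sigma\in\R.
\]
\end{definition}

Carles, Dumas and Sparber \cite{CDS12} proved this property at
$\varphi=0$ for $s<-1/3$, using weakly nonlinear geometric optics. They
conjectured that it holds for all $s<0$ (see \cite[\S1.3]{CDS12}, where
all dimensions $d\ge2$ and all odd powers are considered). Kishimoto
\cite{Ki} gave another proof of their result. Bhimani and Carles
\cite{BC} extended it to Fourier--Lebesgue and modulation spaces, with
the same threshold, and restated the conjecture. On the two-dimensional
torus the full range was obtained by Carles and Kappeler \cite{CK}. On
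$\R^2$, to our knowledge, the threshold $-1/3$ has not been improved.

This threshold has a simple origin. Three waves of amplitude $a$ and
unit size, with frequencies $(m,0)$, $(m,m)$, $(0,m)$, resonate and
create the zero frequency. On $\R^2$ they overlap only for a time
$1/m$, so the new wave has amplitude $a^3/m$. It is large only if
$a\gg m^{1/3}$, and then the data are small in $H^s$ only if $s<-1/3$.

\subsection{Instability and norm inflation}

Our main result shows that, for every $s<0$, approximate knowledge of
the data in $H^s$ gives no information on the solution.

\begin{theorem}\label{theo:main}
Let $\mu=1$, and let $\psi^-,\psi^+$ be two solutions of
\eqref{eq:NLS} with Schwartz data. There exist
$\varphi_k\in C_c^\infty(\R^2)$ and positive times $t_k\to0$ such that
\[
 \|\varphi_k-\psi^-(0)\|_{H^s(\R^2)}\to0,\qquad\forall s<0,
\]
while the solutions $\psi_k$ with data $\varphi_k$ satisfy, for all
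$T,R>0$,
\[
 \sup_{t_k\le t\le T}\Big(\|\psi_k(t)-\psi^+(t)\|_{L^2(|x|\le R)}
 +\|\psi_k(t)-\psi^+(t)\|_{H^{-2}(\R^2)}\Big)\to0.
\]
\end{theorem}

In particular, for every $t>0$ and $s<0$, the graph of the time $t$
flow is dense in $H^s\times H^{-2}$. No extension of this map to $H^s$,
with values in $\mathcal D'(\R^2)$, has a point of continuity. We also
obtain the conjecture of \cite{CDS12} for \eqref{eq:NLS}.

\begin{theorem}\label{theo:inflation}
Let $\mu=\pm1$ and $s<0$. Then \eqref{eq:NLS} exhibits norm inflation
with infinite loss of regularity at every $\varphi\in H^s(\R^2)$.
\end{theorem}

Since \eqref{eq:NLS} is locally well posed in $L^2$, the range $s<0$
is optimal. The difficulty lies entirely in the defocusing case. In the
focusing case the ground state provides a short argument, which also
applies to the Davey--Stewartson system
\begin{equation}\label{eq:DS}
 i\d_t\psi+\frac12(\eta\d_{x_1}^2+\d_{x_2}^2)\psi
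 =\lambda E(|\psi|^2)\psi+\mu|\psi|^2\psi,\qquad
 \widehat{Ef}(\xi)=\frac{\xi_1^2}{|\xi|^2}\widehat f(\xi).\tag{DS}
\end{equation}

\begin{proposition}\label{prop:DS}
Let $\eta=\pm1$ and $\lambda,\mu\in\R$. Suppose that \eqref{eq:DS} has
a standing wave $e^{i\kappa t}Q(x)$ with $0\ne Q\in L^2\cap L^4$. Then
it exhibits norm inflation with infinite loss of regularity at every
$\varphi\in H^s(\R^2)$, for every $s<0$.
\end{proposition}

\begin{remark}
The hypothesis holds for the focusing NLS, for the focusing
elliptic-elliptic systems of \cite{Ci}, and for the focusing integrable
system through its lump \cite{Oz}. The integrable case was excluded in
\cite{CDS12}. We do not treat higher powers, higher dimensions, the
hyperbolic NLS, or \eqref{eq:DS} without standing waves. Note that the
analogue of Theorem~\ref{theo:inflation} on the line is false for
$s>-1/2$, by \cite{HKV}.
\end{remark}

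\subsection{A cascade in geometric optics}

To go beyond $-1/3$, we let the three waves be created by waves of
higher frequency, and so on through $n$ generations. The mass must be
nearly preserved at each step. A wave of mass $m$ and size $R$ can be
created without serious loss from waves of frequency $m/R$. Thus the
frequency can increase only if the size decreases: backward in time,
the waves must focus.

The obstacle is that resonances between curved phases are rigid. The
identity
\[
 (F\otimes g)\,\overline{(F\otimes G)}\,(f\otimes G)
 =\big(|F|^2\otimes|G|^2\big)\,(f\otimes g)
\]
gives a resonance for arbitrary one-dimensional phases. We call it an
\emph{exchange}. However, one of the three waves inherits the factor
$g$, so repeated exchanges do not alter its focusing in the second
variable. We remove this constraint at a line caustic. There the
interaction is so brief that the curvature of the phase along the
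caustic can be changed. We call this a \emph{conversion}.

One conversion and two layers of exchanges create a wave focused on a
segment of length $R$ from fifteen waves focused on segments of length
$R/\Lambda$. Here $\Lambda=m^{1/20}$, and the cost in mass over all
generations is at most $\Lambda$. Some intermediate waves, the
\emph{packets}, are not weakly nonlinear and acquire a large nonlinear
phase. We give them a flat top, so that this phase is constant where
they are used. Their stability is the only point where $\mu=1$ is
needed.

Several ingredients come from earlier work. Resonant rectangles and
the creation of the zero mode are taken from \cite{CKSTT,CDS10,CDS12}.
A single tensor product interaction with quadratic phases appears in
\cite{Wa}. For the lens transform we refer to \cite{Ca}. The splitting
in Lemma~\ref{lem:heavy} is that of Grenier \cite{Gr}, and the energy of
Section~\ref{sec:just} is in the spirit of the modulated energies of
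\cite{AC}. The idea of a device reproduced at smaller and smaller
scales was used by Tao \cite{Ta} for an averaged Navier--Stokes equation.

\medskip
\textbf{Notation.} Up to Section~\ref{sec:inflation}, $\mu=1$. We fix
$\psi^\pm$, a time $T>0$, and integers $n,P\ge1$, and let $m\to+\infty$.
Set
\begin{gather*}
 \Lambda=m^{1/20},\qquad N_j=\Lambda^{100^{-j-1}}\quad(0\le j\le n),\\
 S=N_n^{1/100},\qquad L=S^{1/1000},\qquad \delta=L^{-5}.
\end{gather*}
\begin{itemize}
\item Constants in $\lesssim$, $\approx$, $O(\cdot)$ may depend on
$\psi^\pm,T,n,P$. An exponent $C$ in $m^C$ depends on $n$ only. Supports
are measured with the maximum norm of $\R^2$.
\item Each step has a parameter $\ell$, a positive power of $m$ with
$\ell^3\le L$. We write $a=\O(\gamma)$ if
$\|\d^\beta a\|_{L^\infty}\le C_\beta\,\gamma\,\ell^{|\beta|}$ for all
$\beta$. The derivatives are in $z$ for profiles, and in $(\tau,y)$ for
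the amplitudes and phases of Section~\ref{sec:interaction}.
\item An \emph{approximate solution} is a function $u$, continuous and
piecewise $C^1$ in time with values in $C_c^\infty$, whose residual
$i\d_tu+\frac12\Delta u-|u|^2u$ is $O(m^{-P})$ in
$L^1_t(L^2\cap L^\infty)$.
\item $\chi\in C_c^\infty(]-2,2[)$ satisfies $0\le\chi\le1$, and
$\chi=1$ on $[-1,1]$.
\end{itemize}

\section{Propagation of a single beam}

\subsection{Rays and beams}

A \emph{ray} $f$ on $\R$ consists of an affine center $X(t)$ with
velocity $v$, and of a width
\[
 W(t)=\big(w^{-2}+w^2(t-t^*)^2\big)^{1/2}.
\]
We call $w>0$ its \emph{spread} and $t^*$ its \emph{focal time}. Note
that $|\dot W|\le w$, $W\ge1/w$ and $\ddot W=W^{-3}$. With
$z=(x-X)/W$, the phase
$\phi=vx-\frac12v^2t+\frac12W\dot Wz^2+\mathrm{const}$ satisfies
\begin{equation}\label{eq:eikonal}
 \d_x\phi=v+\dot Wz,\qquad
 \d_t\phi+\frac12(\d_x\phi)^2=\frac{z^2}{2W^2}.
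\end{equation}
If $W(t_0)=R$ and $\dot W(t_0)=b$, then
\begin{equation}\label{eq:width}
 W(t)^2=(R+b(t-t_0))^2+\frac{(t-t_0)^2}{R^2},\quad
 w^2=b^2+\frac1{R^2},\quad t_0-t^*=\frac{Rb}{w^2}.
\end{equation}
We denote by $f[t_0;V,b]$ the ray with velocity $v+V$ and
$\dot W(t_0)=b$ which has, at time $t_0$, the same center, width, and
central value of the phase as $f$.

A \emph{beam} $f\otimes g$ is a pair of rays, in the variables $x_1$
and $x_2$. Its phase $\phi$ is the sum of the two phases, and its
\emph{tube} is $\{|z|\le L\}$, where $z=(z_1,z_2)$. The function
$u=(W_1W_2)^{-1/2}e^{i\phi}c(t,z)$ solves \eqref{eq:NLS} exactly when
its \emph{profile} $c$ solves
\begin{equation}\label{eq:profile}
 i\d_tc=\sum_{l=1,2}\frac{H_lc}{2W_l^2}+\frac{|c|^2c}{W_1W_2},\qquad
 H_l=-\d_{z_l}^2+z_l^2.
\end{equation}
Let $H=H_1+H_2$. Evolving each variable linearly to its own focal time
changes neither $|\widehat u|$ nor $\|Hc\|_{L^2}$. Hence
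\begin{equation}\label{eq:fourier}
 \|u(t)\|_{H^{-2}}\lesssim\|\widehat u(t)\|_{L^\infty}
 \lesssim(w_1w_2)^{-1/2}\|Hc(t)\|_{L^2}.
\end{equation}

\begin{definition}
Let $w=w_f$, $R=W_g(t_f^*)$ and $M=wR$. The beam $f\otimes g$
\emph{focuses on a vertical segment} of length $R$ at time $t_f^*$ if
$w_g\le w$ and $m\le M\le m\Lambda$. It is a vertical \emph{line} if
moreover $w_g\lesssim w/S^2$. We call $f$ transverse and $g$
longitudinal. The horizontal notions are symmetric.
\end{definition}

\subsection{Weakly nonlinear flights}

\begin{lemma}\label{lem:light}
Consider a beam which focuses on a segment. Let $t_0\in[0,T]$,
$A^2\le M/S$, and let $c^0=\O(A)$ be supported in $|z|\le10\ell$. There
is an approximate solution on $[0,T]$ whose profile equals $c^0$ at
$t_0$, is $\O(LA)$, and is supported in $|z|\le\ell^3$. Moreover,
\[
 \int_0^T\|u\|_{L^\infty}^2dt\lesssim1,\qquad
 \|u(t)\|_{H^{-2}}\lesssim L^4S^{-1/2}R.
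\]
\end{lemma}

\begin{proof}
By scaling and translation, take for a moment $R=1$ and $t_f^*=0$. By
\eqref{eq:width}, $W_f\ge\max(1/M,M|t|)$ and
$W_g\ge\max(|1+bt|,|t|)$, with $|b|\le M$. Treating $|bt|\le1/2$ and
$|bt|\ge1/2$ separately, we get the scale invariant bound
\begin{equation}\label{eq:light}
 \int_\R\frac{dt}{W_1W_2}\lesssim\frac{\log m}{M}.
\end{equation}
Let $c$ be the exact solution of \eqref{eq:profile}. The linear flow
preserves the norms $\|c\|_{\Sigma^k}=\|H^{k/2}c\|_{L^2}$, and
\[
 \||c|^2c\|_{\Sigma^k}\lesssim\|c\|_{L^\infty}^2\|c\|_{\Sigma^k},\qquad
 \|c\|_{L^\infty}\lesssim\|c\|_{\Sigma^2},\qquad
 \|c^0\|_{\Sigma^k}\lesssim A\ell^{k+1}.
\]
Since $A^2\ell^6M^{-1}\log m\to0$, a bootstrap argument for $k=2$ and
the Gronwall lemma give $\|c(t)\|_{\Sigma^k}\lesssim A\ell^{k+1}$ for
all $k$. Thus $|z^\alpha\d^\beta c|\lesssim A\ell^{3+|\alpha|+|\beta|}$.
Multiplying $c$ by $\chi(z_1/\ell^2)\chi(z_2/\ell^2)$ creates a residual
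smaller than any power of $m$. The two estimates follow from
\eqref{eq:light} and \eqref{eq:fourier}, because $w_1w_2\ge M/R^2$.
\end{proof}

\subsection{Flights with a large nonlinear phase}

\begin{lemma}\label{lem:heavy}
Consider a beam and $A>0$ such that
\begin{equation}\label{eq:heavy}
 A^2\int_{t_0}^T\frac{dt}{W_1W_2}\le\Lambda^2,\qquad
 \int_{t_0}^T\frac{dt}{W_l^2}\le\frac{\Lambda^3}{m}\quad(l=1,2).
\end{equation}
Let $a^0=\O(A)$ be supported in $|z|\le10\ell$, and let
$\Theta^0=\O(\Lambda^2)$ be real. There is an approximate solution on
$[t_0,T]$ with profile $e^{i\Theta}a$, equal to $e^{i\Theta^0}a^0$ at
$t_0$, such that $\supp a(t)\subset\supp a^0$ and
\[
 a=a^0+\O(A/\Lambda),\qquad
 \Theta=\Theta^0-|a^0|^2\int_{t_0}^t\frac{dt'}{W_1W_2}+\O(1/\Lambda).
\]
\end{lemma}

\begin{proof}
Set $\Theta[a]=\Theta^0-\int_{t_0}^t|a|^2(W_1W_2)^{-1}$. Then
$e^{i\Theta[a]}a$ solves \eqref{eq:profile} if $a$ is a fixed point of
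\[
 a\longmapsto a^0-i\int_{t_0}^t\sum_l\frac1{2W_l^2}
 \big(z_l^2-(\d_l+i\d_l\Theta[a])^2\big)a\,dt'.
\]
This map does not enlarge supports. If $a=\O(A)$, then
$\Theta[a]=\O(\Lambda^2)$, and changing $a$ by $\O(\gamma A)$ changes
$\Theta[a]$ by $\O(\gamma\Lambda^2)$. So the map gains a factor
$\Lambda^3m^{-1}\Lambda^6\ell^2\le\Lambda^{-10}$, both on $a-a^0$ and on
differences. A bounded number of iterations, starting from $a^0$, gives
the result.
\end{proof}

\section{Interaction of high frequency beams}\label{sec:interaction}

We now show that the wave created by a resonance can be prescribed to
any order.

\subsection{Setting}

Consider a bounded number of beams $\beta_j$, grouped in
\emph{quartets}. In each quartet we label the beams by $0$ (the
\emph{target}) and $1,2,3$ (the \emph{pumps}). After a translation and
a Galilean transformation, set
\[
 t=t_0+\vt\tau,\qquad x_l=R_ly_l,\qquad U=\vt^{1/2}u,\qquad
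 h_l=\vt/R_l^2.
\]
The equation becomes $i\d_\tau U+\frac12\Delta_hU=|U|^2U$, with
$\Delta_h=\sum h_l\d_l^2$. We work in a \emph{window} $|\tau|\le D$,
where $D\ge L^{10}$, and put $\eps=D^{-10}$. All parameters lie between
$m^{-C}$ and $m^C$.

Let $Y_j(\tau)$ be the center of $\beta_j$, and $e_j=\dot Y_j$. Let
$\phi_j$ be the phase of $\beta_j$ plus a real function $\Theta_j(z)$,
which is zero unless stated otherwise. For a phase $\phi$, write
$b[\phi]=(h_l\d_l\phi)_l$ and
$\Omega[\phi]=\d_\tau\phi+\frac12b[\phi]\cdot\nabla\phi$. Then
\begin{gather*}
 \big(i\d_\tau+\tfrac12\Delta_h\big)(ae^{i\phi})
 =e^{i\phi}\big(\mathcal T_\phi a-\Omega[\phi]a\big),\\
 \mathcal T_\phi=i\d_\tau+ib[\phi]\cdot\nabla+\tfrac i2\DIV b[\phi]
 +\tfrac12\Delta_h.
\end{gather*}
Set $Q_{ij}=\sum_lh_l(\d_l\phi_i-\d_l\phi_j)^2$ and, for each quartet,
$\Psi=\phi_0-\phi_1+\phi_2-\phi_3$. Let $\Gamma_j$ be the set
$|\tau|\le D$, $|y-Y_j(\tau)|\le\rho_j$, where $\rho_0=\rho_3=2\ell$
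and $\rho_1=\rho_2=9\ell$.

\begin{assumption}\label{ass:window}
The box $|\tau|\le D$, $|y|\le10D$ contains all the $\Gamma_j$, and on
it:
\begin{itemize}
\item[(a)] $|e_j|\lesssim1$. In each quartet the centers coincide at
$\tau=0$, $e_0+e_2=e_1+e_3$, $|e_3-e_0|\lesssim\delta$, and
$e_1-e_0=(\xi,O(\delta))$ with $\xi\approx1$.
\item[(b)] $h_l\le\eps$, and $W_{j,l}/R_l-1$, $b[\phi_j]-e_j$,
$\Omega[\phi_j]$ are $\O(\eps)$.
\item[(c)] If $\Gamma_i$ meets $\Gamma_j$, $i\ne j$, then
$Q_{ij}=q_{ij}(1+\O(\eps))$ for a constant $q_{ij}\ge1/\eps$.
\item[(d)] The $\Gamma_j$ are disjoint at $\tau=\pm D$. Three of them
meet only if they belong to one quartet, and $\Psi=\O(\eps)$ on their
intersection.
\end{itemize}
\end{assumption}

We use the two flat profiles
\[
 \chi_1(z)=\chi\Big(\frac{z_1}{4\ell}\Big)\chi\Big(\frac{z_2}{4\ell}\Big),
 \qquad \chi_2(z)=\chi(z_1)\,\chi\Big(\frac{z_2}{4\ell}\Big).
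\]

\begin{proposition}\label{prop:window}
Let Assumption~\ref{ass:window} hold, let $\alpha\le\eps$, and set
$A=\alpha(R_1R_2/\vt)^{1/2}$. For each quartet, suppose we are given
\begin{itemize}
\item $c_0^-,c_0^+=\O(\alpha^2A)$, supported in $|z|\le\ell$;
\item $c_1^-=A\chi_1+\O(\delta A)$ and $c_2^-=A\chi_2$, supported in
$|z|\le8\ell$.
\end{itemize}
Then there exist $c_3^-,c_1^+,c_2^+,c_3^+=\O(A)$, supported in
$|z|\le10\ell$, and an approximate solution on the window with the
following properties. It is supported in $\bigcup\Gamma_j$, satisfies
$|U|\lesssim\alpha$, and at $\tau=\pm D$ it is the sum of the waves
carried by the beams $\beta_j$ with profiles $e^{i\Theta_j}c_j^\pm$.
\end{proposition}

The proof occupies the rest of this section. To $c_j^\pm$ corresponds
the amplitude $a_j^\pm=(\vt/W_1W_2)^{1/2}c_j^\pm$, viewed as a function
of $y-Y_j$. By (b), $a_0^\pm=\O(\alpha^3)$ and
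$a_j^-=\alpha\chi_j+\O(\delta\alpha)$ for $j=1,2$. The unknown is
$a_3^-=\O(\alpha)$.

\subsection{Characteristic phases}

We look for a finite sum $U=\sum a_\kk e^{i\kk\cdot\phi}$ over integer
vectors $\kk=(k_j)$ with $\sum k_j=1$, where
\begin{equation}\label{eq:support}
 \supp a_\kk\subset\bigcap_{k_j\ne0}\Gamma_j.
\end{equation}
Then $|U|^2U=\sum F_\kk e^{i\kk\cdot\phi}$, and $F_\kk$ satisfies
\eqref{eq:support} as well. Call $\kk$ \emph{resonant of type $j$} if it
is the $j$-th unit vector plus $r$ times the vector $(1,-1,1,-1)$ of the
quartet of $j$, with $r\in\Z$. Then $\kk\cdot\phi=\phi_j+r\Psi$. We claim
that for any other bounded $\kk$,
\begin{equation}\label{eq:nonres}
 1/\Omega[\kk\cdot\phi]=\O(\eps)\quad\text{on the set
 \eqref{eq:support}}.
\end{equation}

If $\kk$ has exactly two nonzero entries $k_i=1-p$ and $k_j=p$, then
$\Omega[\kk\cdot\phi]=\frac12p(p-1)Q_{ij}+\O(\eps)$, and (c) applies. If
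it has at least three, then by (d) they belong to one quartet, and
\[
 \kk\cdot\phi=\phi_0+p(\phi_1-\phi_0)+p'(\phi_3-\phi_0)+k_2\Psi,\qquad
 p=k_1+k_2,\quad p'=k_3+k_2.
\]
With $G=\sum h_l\,\d_l(\phi_1-\phi_0)\,\d_l(\phi_3-\phi_0)$, we find
\[
 \Omega[\kk\cdot\phi]=\tfrac12p(p-1)Q_{01}+\tfrac12p'(p'-1)Q_{03}
 +pp'G+\O(\eps\ell^2).
\]
The same identity for $\phi_2$, where $p=p'=1$, shows that
$G=\O(\eps\ell^2)$. Since $\kk$ is not resonant, $(p,p')\notin\{0,1\}^2$,
and \eqref{eq:nonres} follows from (c).

\subsection{The amplitude system}

Among resonant indices we keep only the unit vectors, with amplitudes
$a_j$. Let $\widetilde F_j=\sum e^{ir\Psi}F_\kk$, summed over the
indices of type $j$. It suffices to solve
\begin{equation}\label{eq:system}
\begin{aligned}
 i(\d_\tau+e_j\cdot\nabla)a_j&=\widetilde F_j+\mathcal E_ja_j,
 &&a_{j\mid\tau=-D}=a_j^-,\\
 a_\kk&=\Omega[\kk\cdot\phi]^{-1}
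 \big(\mathcal T_{\kk\cdot\phi}a_\kk-F_\kk\big),
 &&\kk\text{ non-resonant}.
\end{aligned}
\end{equation}
Here
$\mathcal E_j=\Omega[\phi_j]-\mathcal T_{\phi_j}+i(\d_\tau+e_j\cdot\nabla)$
maps $\O(\gamma)$ to $\O(\eps\ell^2\gamma)$, by (b). We iterate
\eqref{eq:system}, inserting the previous iterate in the right-hand
sides, and starting from the freely transported data.

The condition \eqref{eq:support} is preserved. Indeed, a term of
$\widetilde F_j$ with $r\ne0$ is supported in the three other sets
$\Gamma_i$ of the quartet. By (a) this forces $|\tau|\lesssim\ell$, and
then $|Y_0-Y_3|=|Y_1-Y_2|\lesssim\delta\ell$. So each iteration
increases the common radius of the supports of $a_0,a_3$, and that of
$a_1,a_2$, by $O(\delta\ell)=o(1)$.

On amplitudes which are $\O(\alpha)$, each iteration gains a factor
$\kappa=D\eps\ell^2\le D^{-8}$ on differences. After a fixed number of
iterations we therefore have an approximate solution. By (d) and
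\eqref{eq:support}, only the $a_j$ remain at $\tau=\pm D$.

By induction, all iterates satisfy
\begin{equation}\label{eq:sizes}
 a_0=\O(D\alpha^3),\qquad a_\kk=\O(\eps\alpha^3),\qquad
 a_j-a_j^-(y-Y_j)=\O(\kappa\alpha),
\end{equation}
for non-resonant $\kk$ and $j=1,2,3$. The only term of $\widetilde F_0$
made of pumps alone is $2e^{-i\Psi}a_1\overline a_2a_3$, and the others
are $\O(D\alpha^5)$. Hence, with $e_j'=e_j-e_0$,
\begin{multline}\label{eq:output}
 a_0(D,Y_0(D)+y)=a_0^-(y)\\
 -2i\int_\R a_1^-(y-\tau e_1')\,\overline{a_2^-(y-\tau e_2')}\,
 a_3^-(y-\tau e_3')\,d\tau+\O(D\kappa\alpha^3).
\end{multline}
The iterates are polynomial in the data. The same induction, applied to
differences, shows that changing all the $a_3^-$ by $\O(\gamma\alpha)$,
$\gamma\le1$, changes each error term in \eqref{eq:sizes} and
\eqref{eq:output} by $\gamma$ times the stated bound.

\subsection{Prescribing the new wave}

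In the integral in \eqref{eq:output}, $|\tau|\lesssim\ell$. Replacing
$e_3'$ by $0$, $e_1'$ and $e_2'$ by $(\xi,0)$, and $a_j^-$ by
$\alpha\chi_j$ for $j=1,2$, causes a relative error
$\O(\delta\ell^3)$. Also $\chi_1\chi_2=\chi(z_1)$ for $|z_2|\le4\ell$.
So the outgoing amplitude of the target is
\[
 a_0^-+k_0\alpha^2a_3^-+\mathcal R(a_3^-),\qquad
 k_0=-\frac{2i}{\xi}\int_\R\chi\ne0.
\]
Here $\mathcal R=\O(\alpha^3/L)$, and $\mathcal R$ changes by
$\O(\gamma\alpha^3/L)$ when the $a_3^-$ change by $\O(\gamma\alpha)$. We
now iterate, simultaneously for all quartets and starting from zero,
\[
 a_3^-\longmapsto
 (k_0\alpha^2)^{-1}\big(a_0^+-a_0^--\mathcal R(a_3^-)\big).
\]
Each step gains $1/L$ and enlarges the supports by $o(1)$. After a
bounded number of steps, the outgoing amplitude differs from $a_0^+$ by
as small a power of $m$ as we wish. We absorb the difference by adding
to $a_0$ a transported term which is linear in $\tau$ and vanishes at
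$\tau=-D$. This proves Proposition~\ref{prop:window}.

\section{Construction of the approximate solution}

\subsection{Two resonant interactions}

Each interaction attaches three pumps to a given target. It depends on
two parameters $\xi,\xi'\in[1,2]$, to be chosen in
\S\ref{sec:separation}.

\smallskip
\emph{Exchange.} Let the target $f\otimes g$ have widths $R_1,R_2$ at
time $t_0$, and let $N\in\{N_0,\dots,N_n\}$ and $B\ge m$. Put
$\vt=R_1R_2/(N^6B)$ and
\begin{gather*}
 F=f\Big[t_0;\frac{\xi R_1}{\vt},\frac{R_1}{N\vt}\Big],\qquad
 G=g\Big[t_0;\frac{\delta\xi'R_2}{\vt},\frac{S^2R_2}{N\vt}\Big],\\
 \beta_1=F\otimes g,\qquad\beta_2=F\otimes G,\qquad\beta_3=f\otimes G.
\end{gather*}
We take $D=S^2$ and $\alpha=1/N$. In Proposition~\ref{prop:window} the
pumps then have size $A$ with $A^2=N^4B$, and the target may have size
$B^{1/2}$.

\smallskip
\emph{Conversion.} Let the target $f\otimes g$ be a vertical line (for
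a horizontal line, interchange the axes). By scaling, translation and
Galilean invariance, we use \emph{its units}: it is at rest at the
origin, with focal time $0$, length $1$ and transverse spread $M$. Then
$b_0=\dot W_g(0)=O(M/S^2)$. Put
\begin{gather*}
 V_1=SM(\xi,\xi'),\qquad V_3=\delta SM(-\xi',\xi),\qquad V_2=V_1+V_3,\\
 b_1=b_3=M/S,\qquad b_2=2M/S-b_0,\\
 \beta_j=f_j\otimes g_j,\qquad f_j=f[0;V_{j,1},0],\qquad
 g_j=g[0;V_{j,2},b_j].
\end{gather*}
These pumps are called \emph{strips}. They focus on the same segment as
the target, but $g_j$ has its focal time near $-1/b_j$. We take
$R_1=1/M$, $R_2=1$, $\vt=1/(SM^2)$, $D=L^{10}$ and $\alpha=1/S$. The
strips then have size $A$ with $A^2=M/S$, and the target may have size
$(M/S^5)^{1/2}$.

\subsection{The cascade}\label{sec:cascade}

The \emph{root} is the beam at rest at the origin whose two rays have
$w=1$ and $t^*=0$. We apply to it an exchange at time $m^{-1/2}$, with
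$N=N_0$ and $B=m$. Its pumps are the lines of level $1$.

To each line of level $j\le n$, the \emph{parent}, we attach the
following \emph{block}. We describe it in the units of the parent, with
$N=N_j$.
\begin{enumerate}
\item Apply a conversion to the parent. This gives three strips.
\item At time $t_1=-1/(\Lambda M)$ the strips have widths
$R_1\approx1/\Lambda$ and $1+O(1/\Lambda)$. Apply to each of them a
\emph{first exchange} with $B=M$, but give the ray $F$ the much smaller
slope $\dot W_F(t_1)=R_1M/(2S)$. The pump $\beta_1$ is called a
\emph{packet}. The three first exchanges share one window, with units
$R_1$, $R_2=1$ and $\vt=R_1/(N^6M)$.
\item The vertical ray of a packet is that of its strip. Let $t_2$ be
the time, after the focal time of this ray, at which its width is
$1/\Lambda$. Apply to the packet a \emph{second exchange} at time $t_2$,
with $B=N^4M$.
\end{enumerate}
By \eqref{eq:width}, $t_1-t_2\approx S/M$ and
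$t_1-t_2\le(1+o(1))S/M$, while the focal time of $F$ is
$t_1-(2+o(1))S/M$. So for $t\ge t_2$ the widths of a packet increase,
both are $\approx1/\Lambda$ at $t_2$, and
\begin{equation}\label{eq:packet}
 W_1\approx\frac{1+s}{\Lambda},\qquad W_2\approx\frac1\Lambda+s,\qquad
 s=\frac MS(t-t_2).
\end{equation}

In every exchange, the spreads of the target are at most
$R_l/(N^2\vt)$. Moreover $R_1\lesssim R_2$, with $R_1\approx R_2$ except
in first exchanges. It follows from \eqref{eq:width} that \emph{every
pump of an exchange, except a packet, is a line}: it is horizontal if it
contains $G$, and vertical otherwise. Its length $R'$, its transverse
spread $w'$, its ratio $M'=w'R'$, and the time $\Delta t$ from its focus
to the exchange satisfy
\begin{equation}\label{eq:lines}
\begin{gathered}
 R'\approx R_1,\qquad N^5B\lesssim M'\lesssim S^2N^5B,\\
 N\vt/S^2\lesssim\Delta t\lesssim N\vt,\qquad \Delta t\gtrsim R'/w'.
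\end{gathered}
\end{equation}
The fifteen lines of a block are declared of level $j+1$. Thus, in the
original units, lines of level $j$ have length $\approx\Lambda^{1-j}$.
Their ratios lie in $[m,m\Lambda]$, because
$\prod N_j^{10}\le\Lambda$.

To a line of level $n+1$ we apply only a conversion, and we call its
strips the \emph{leaves}. We have built a finite tree, whose vertices
are the interactions and whose edges are the beams. All windows lie in
$[m^{-1/2}/2,2m^{-1/2}]$. By \eqref{eq:lines}, the window in which a
beam is the target ends before the one in which it is a pump begins. A
beam is \emph{alive} from the beginning of the former up to time $T$.
The root and the leaves are alive on $[0,T]$.

\subsection{Separating the beams}\label{sec:separation}

\begin{proposition}\label{prop:separation}
For large $m$, the parameters $\xi,\xi'$ can be chosen so that:
\begin{enumerate}
\item The tubes of two living beams meet only in the interior of a
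window to which both belong.
\item Three such tubes meet only if they belong to one quartet.
\item In each block, the parameters of the three first exchanges satisfy
$|\xi_i-\xi_j|\ge1/L$ and $|\xi_i'-\xi_j'|\ge1/L$ for $i\ne j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take all parameters independent and uniform in $[1,2]$. They affect the
centers, but not the times, widths or spreads. The number of beams is
bounded, so it suffices to check each requirement with probability
$1-o(1)$. This is clear for (3), which we now assume. Two beams of one
quartet meet only for $|\tau|\lesssim L/\delta$, which is inside their
window.

\smallskip
\emph{Step 1: the first exchanges of a block.} Consider the parent, the
strips, the packets, and the six lines of the first exchanges. Use the
variables $(\tau,y)$ of the common window, for all $\tau\in\R$. All
widths are $O(1+S^2|\tau|/N)$. At $\tau=0$ the three quartets are
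centered at points with ordinates $O(S/\Lambda)$ and abscissas $O(S)$.
These abscissas are at distance $\gtrsim\delta S$ from each other and
from that of the parent. Up to $O(S/N^6)$, the velocities are $0$ for
the parent and the strips, $(\xi_j,0)$ for the packets, and
$(\xi_j,\delta\xi_j')$, $(0,\delta\xi_j')$ for the lines.

By (3), a packet meets another packet, a strip or the parent only for
$|\tau|\lesssim LS$. This is inside the window, where the parent is not
yet alive. Each of the six lines is vertically separated from the listed
beams outside its quartet, unless $|\tau|\lesssim L^2/\delta$. For such
$\tau$ it is horizontally separated from them. The strips and the parent
meet each other only in the conversion window. This proves (1) for the
listed beams.

An unwanted triple intersection in this window must therefore involve
two packets $i,j$ and a third beam, which is a packet or a strip. The
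packet $i$ meets the third beam on a $\tau$-interval of length
$O(L^2)$ which does not depend on $\xi_j$. It meets the packet $j$ only
for $|\tau|\gtrsim\delta S$. Hence $\xi_j$ must lie in a set of measure
$O(L^2/(\delta S))$. So (2) will follow from (1).

\smallskip
\emph{Step 2: generic times.} Join two beams by their path in the tree.
Two consecutive beams of the path share an interaction $a$, at time
$t_a$, where they have the same center and the same widths $R_{a,l}$.
Let $\A_l$ be the set of those $a$ at which their $l$-th rays differ.
Each interaction of the path belongs to $\A_1\cup\A_2$, and each
conversion to $\A_1\cap\A_2$. The difference of the centers of the two
end beams has components
\[
 d_l(t)=\sum_{a\in\A_l}\zeta_{a,l}V_{a,l}(t-t_a).
\]
Here $V_{a,l}>0$ is deterministic, and is $\gtrsim\delta S$ times the
spreads of the two rays. The vector $(\zeta_{a,l})$ has bounded support
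and bounded density. Indeed, $\zeta_{a,1}=\pm\xi$ and
$\zeta_{a,2}=\pm\xi'$ for an exchange. For a conversion, each difference
$V_i-V_j$ (with $V_0=0$) is the image of $(\xi,\xi')$ by a fixed
similarity.

For $\A_l\ne\emptyset$, put
\begin{gather*}
 \Delta_l(t)=\max_{a\in\A_l}V_{a,l}|t-t_a|,\qquad
 r_l=\min_{a\in\A_l}R_{a,l},\\
 E_l=\{t:\ \Delta_l(t)\le S^{1/2}r_l\}.
\end{gather*}
At time $t$, the $l$-th widths of consecutive beams differ by
$O(\Delta_l/(\delta S))$. So all the $l$-th widths along the path are at
most $r_l+O(\Delta_l/(\delta S))$. Let $\epsilon_0=S^{-1/3}$. If the two
tubes meet at a time $t\notin E_l$, then
\begin{equation}\label{eq:meet}
 |d_l(t)|\lesssim\epsilon_0\Delta_l(t).
\end{equation}

Call a deterministic set of times $I$ \emph{$l$-steady} if
$I\cap E_l=\emptyset$ and
\[
 V_{a,l}\operatorname{diam}I\lesssim\epsilon_0\inf_I\Delta_l,
 \qquad\forall a\in\A_l.
\]
If \eqref{eq:meet} holds at some time of $I$, it then holds at a fixed
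time of $I$. This confines one variable $\zeta_{a,l}$, given the other
$\zeta_{\cdot,l}$, to an interval of length $O(\epsilon_0)$. So the
tubes meet during $I$ with probability $O(\epsilon_0)$, and with
probability $O(\epsilon_0^2)$ if $I$ is steady in both directions.

Suppose that $\A_1,\A_2\ne\emptyset$. Cut $[0,T]$ into
$O(\epsilon_0^{-1}\log m)$ intervals of length at most
$\epsilon_0\max(m^{-C},\operatorname{dist}(\cdot,\{t_a\}))$. For large
$C$, their parts outside $E_1\cup E_2$ are steady in both directions.
Thus, with probability $1-O(\epsilon_0\log m)$, the tubes do not meet
outside $E_1\cup E_2$.

\smallskip
\emph{Step 3: exceptional times.} For an exchange $a$, let
$J_a=\{|t-t_a|\le S\vt\}$. For the conversion of a line of length $R$
and transverse spread $w$, let $J_a=\{|t-t_a|\le\epsilon_0R/w\}$. Then
$E_l\subset J_a$ for every $a\in\A_l$. If $a$ is a conversion and $l$ is
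its transverse direction, we even have
\begin{equation}\label{eq:short}
 E_l\subset\{|t-t_a|\le w^{-2}\}.
\end{equation}
Removing the conversions cuts the tree into \emph{cells}: the root
exchange with its four beams; a strip with its two exchanges, its packet
and its five lines; or a leaf. If $a$ is the conversion of a line of a
cell and $b$ is an exchange of that cell, then \eqref{eq:lines} and
$t_1-t_2\approx S/M$ give
\begin{equation}\label{eq:gap}
 J_a\cap J_b=\emptyset,\qquad |J_a|\lesssim\epsilon_0|t_a-t_b|.
\end{equation}
In the units of a block, the speeds $V_{a,l}$ are
$\lesssim\Lambda N^6M$ for the conversion and the first exchanges, and
$\gtrsim\delta\Lambda N^{10}M$ for the second exchanges. There are four
cases.

(i) \emph{The path contains no conversion.} If the beams are not in one
quartet, then one is a pump of a second exchange, and the other is the
strip or a line of the first exchange. While both are alive,
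$|t-t_2|\gtrsim S/M+|t-t_1|$. Choose $l$ such that the second exchange
belongs to $\A_l$. Its term dominates $d_l$, and $t\notin E_l$, so
\eqref{eq:meet} fails.

In the remaining cases $\A_1,\A_2\ne\emptyset$, and $E_1\cup E_2\subset J_a$
for each conversion $a$ of the path.

(ii) \emph{The path contains a conversion $a$ and a conversion $a'$
descending from it.} Take them consecutive, and use the units of the
block of $a$. We claim that $E_1=E_2=\emptyset$. The interval $J_{a'}$
lies before $t_1$, so \eqref{eq:short} gives $E_1=\emptyset$. If the path
from $a$ to $a'$ goes through the second exchange, then $J_{a'}$ lies
before $t_2$ and misses $J_a$. Otherwise the first exchange belongs to
$\A_2$, and \eqref{eq:gap} applies. In both cases $E_2=\emptyset$.

(iii) \emph{Case (ii) does not occur, and the vertex of the path nearest
to the root is a conversion $a$.} The beams belong to the block of $a$
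or are its parent. If neither is a pump of a second exchange, they were
treated before Step~2. Otherwise a second exchange belongs to some
$\A_l$. The largest speed $V_{\cdot,l}$ is then that of a second
exchange, whose time is at distance $\approx S/M$ from $J_a$, while
$|J_a|\lesssim\epsilon_0/M$. So $J_a$ is $l$-steady.

(iv) \emph{Case (ii) does not occur, and that vertex is an exchange, in
a cell $\mathcal C$ with parameter $N$.} The path contains the
conversions of one or two lines of $\mathcal C$, and beyond them it
stays in their blocks. Suppose $E_l\ne\emptyset$, and let $l'$ be the
other direction. We show that $E_l$ is $l'$-steady.

By \eqref{eq:gap}, the exchanges of $\mathcal C$ on the path do not
belong to $\A_l$. So they belong to $\A_{l'}$, and
$E_l\cap E_{l'}=\emptyset$. They satisfy the steadiness inequality by
\eqref{eq:gap}. Let $a$ be a conversion of the path, for a line with
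data $R',w',M'$, and let $N'\le N^{1/100}$ be the parameter of its block
($N'=S$ at the last level). The exchange in which this line is a pump
lies on the path, and \eqref{eq:lines} gives
\[
 \inf_{E_l}\Delta_{l'}\gtrsim\delta NR'/S^2.
\]
It remains to consider the terms of $d_{l'}$ coming from this block.
\begin{itemize}
\item The conversion, and the transverse part of the first exchange,
have speeds $\lesssim N'^6w'$. Over $J_a$ these terms vary by
$O(N'^6R')$, which is $O(\epsilon_0\delta NR'/S^2)$.
\item The second exchange is at distance $\gtrsim SR'/w'$ from $J_a$, so
its term has relative variation $O(\epsilon_0)$.
\item If the longitudinal part of the first exchange occurs in $d_{l'}$,
then $l$ is transverse. This exchange is at distance $R'/(\Lambda w')$
from $t_a$. By \eqref{eq:short}, its term has relative variation
$O(\Lambda/M')$ on $E_l$.
\end{itemize}
Thus $E_l$ is $l'$-steady, and the proof is complete.
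\end{proof}

\subsection{The windows}

We fix such a choice of parameters. An interaction at distance $k$ from
the root exchange receives $\ell=L^{3^{k-3n-2}}$. Since $k\le3n+1$, we
have $\ell^3\le L$, and $\ell$ is cubed from one vertex to the next. In
a first exchange we allow the additional phases
\begin{equation}\label{eq:Theta}
 \Theta_1(z)=-\lambda\,\chi_1(z_1,z_2)^2,\qquad
 \Theta_2(z)=-\lambda\,\chi_1(z_1,0)^2,\qquad0\le\lambda\le\Lambda^2.
\end{equation}

\begin{lemma}
Every window satisfies Assumption~\ref{ass:window}, with
$\alpha\le\eps$.
\end{lemma}

\begin{proof}
Property (a) holds by construction, and the geometric part of (d) by
Proposition~\ref{prop:separation}.

For a conversion, $\eps=L^{-100}$ and $h_l\le1/S$. In the units of the
target, all rays satisfy $|\dot W|\lesssim MD/S$ in the window, because
the transverse rays are at their focus at $t=0$. By \eqref{eq:eikonal},
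\[
 \nabla_x\phi_j=V_j+\O(MD^2/S),\qquad\Omega[\phi_j]=\O(D^2/S).
\]
As $|V_i-V_j|\ge\delta SM$, this gives (b), and (c) with
$q_{ij}=\vt|V_i-V_j|^2\ge\delta^2S$. We have $\Psi=0$ at $t=0$, since
$V_2=V_1+V_3$ and $b_0+b_2=b_1+b_3$. Since $V_1\cdot V_3=0$,
\eqref{eq:eikonal} gives $\d_\tau\Psi=\O(D^2/S)$. Hence
$\Psi=\O(D^3/S)=\O(\eps)$.

For exchanges, $\eps=S^{-20}$ and $h_l\lesssim\Lambda/m$. All spreads
are $\lesssim S^2R_l/(N\vt)$, and $N\ge S^{100}$. The variable $z$ is
constant along the gradient flow of the phase of its beam. So $\Theta_j$
adds only $\O(\Lambda^4\max h_l)$ to $b[\phi_j]$ and to
$\Omega[\phi_j]$. This gives (b). Consider two beams which meet, with
velocities $v_i,v_j$. In each direction their rays either coincide or
have spreads $\lesssim S^3|v_i-v_j|/N$. For beams of different quartets,
this follows from Step~1 above and
Proposition~\ref{prop:separation}(3). We obtain (c) with
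$q_{ij}=\vt|v_i-v_j|^2\gtrsim\delta^2/h_1$.

Finally, the tensor structure gives $\Psi=\Theta_2-\Theta_1$. The pumps
$1$ and $2$ have the same coordinate $z_1$. On a triple intersection we
have $|\tau|\lesssim\ell$, so the coordinate $z_2$ of pump $1$ satisfies
$|z_2|\le3\ell$. Therefore $\Psi=0$ there.
\end{proof}

\subsection{The profiles}

We define the profiles from the root towards the leaves. Before its
window the root carries $\psi^-$, and after it $\psi^+$, both truncated
smoothly to $|z|\le\ell$. This changes them by $O(m^{-P})$ and gives
profiles $c_0^\pm=\O(1)$. Every other target has $c_0^-=0$.

Suppose that $c_0^+$ is known in a conversion, a second exchange or the
root exchange. We apply Proposition~\ref{prop:window} with
$c_1^-=A\chi_1$. By Lemma~\ref{lem:light}, we continue each pump forward
to time $T$, and backward to the end of the window in which it is the
target (to time $0$ for a leaf). The lemma applies, since $A^2=M/S$ for
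a strip, and $A^2=N^4B\lesssim M'/N$ for a line. The backward flight
defines the profile $c_0^+$ of that earlier window. It has the required
support, and size $LA$. This size is allowed, because $L^2M/S\le M$ for
a strip and $L^2M'/N\ll M'/S^5$ for a line.

It remains to treat the common window of the first exchanges, where
$A^2=N^4M$. By \eqref{eq:packet}, a packet satisfies
\[
 A^2\int_{t_2}^T\frac{dt}{W_1W_2}\lesssim N^4S\Lambda\log\Lambda,\qquad
 \int_{t_2}^T\frac{dt}{W_l^2}\lesssim\frac{S\Lambda^2}{M},
\]
which implies \eqref{eq:heavy}. We prescribe for the packet the profile
$A\chi_1$ at the end of its second exchange, where $\chi_1$ is defined
with the $\ell$ of the first exchange. This is an allowed profile
$c_0^+$, since $B=N^4M$ there. By Lemma~\ref{lem:heavy}, the packet
reaches the first exchange with profile $e^{i\Theta_1}c_1^-$, where
$\Theta_1$ has the form \eqref{eq:Theta} and
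$c_1^-=A\chi_1+\O(A/\Lambda)$. So Proposition~\ref{prop:window} applies.

The incoming profile of pump $2$ is
$e^{i\Theta_2}A\chi_2=e^{-i\lambda}A\chi_2=\O(A)$. Hence pumps $2$ and
$3$ are continued backward by Lemma~\ref{lem:light} as before, and so is
pump $3$ forward. Pumps $1$ and $2$ are continued forward by
Lemma~\ref{lem:heavy}. For pump $2$, condition \eqref{eq:heavy} follows
from \eqref{eq:light}, \eqref{eq:packet} and
$\int_{t_1}^TW_G^{-2}\lesssim1/M$.

Let $u$ be the sum of all flights and windows. At each time these pieces
have disjoint supports, by Proposition~\ref{prop:separation}. They match
at the ends of the windows.

\begin{proposition}\label{prop:app}
The function $u$ is an approximate solution on $[0,T]$, bounded by $m^C$
in $L^\infty_t(L^2\cap L^\infty)$. It satisfies
\begin{gather}
 \|u(0)-\psi^-(0)\|_{L^2}\le m,\qquad
 \|u(0)-\psi^-(0)\|_{H^{-2}}\lesssim\Lambda^{-n}+m^{-P},
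 \label{eq:initial}\\
 \sup_{2m^{-1/2}\le t\le T}\Big(\|u-\psi^+\|_{L^2(|x|\le L)}
 +\|u-\psi^+\|_{H^{-2}}\Big)\to0.\label{eq:final}
\end{gather}
Moreover $u=u_\flat+\sum_pu_p$ with disjoint supports, where $p$ runs
over the packets which are alive and not in a window at time $t$, and
$\int_0^T\|u_\flat\|_{L^\infty}^2dt\lesssim1$.
\end{proposition}

\begin{proof}
At time $0$ only the root and the leaves are present. The leaves have
length $\approx\Lambda^{-n}$, so Lemma~\ref{lem:light} gives
\eqref{eq:initial}.

For $t\ge2m^{-1/2}$ all windows are over, and the other tubes avoid that
of the root, which contains $|x|\le L$. The flights of
Lemma~\ref{lem:light} are $O(L^4S^{-1/2})$ in $H^{-2}$. Those of
Lemma~\ref{lem:heavy} have $A^2\le m\Lambda^2$, spreads
$\gtrsim m/\Lambda^2$, and $\|Hc\|_{L^2}\lesssim\Lambda^5A$. They are
$O(\Lambda^{-2})$ in $H^{-2}$ by \eqref{eq:fourier}. This gives
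\eqref{eq:final}.

In $\int\|u_\flat\|_{L^\infty}^2dt$, a window contributes
$O(D\alpha^2)$, the root contributes $O(1)$, and the other flights are
controlled by \eqref{eq:light}.
\end{proof}

\section{Justification of the approximation}\label{sec:just}

For a packet, $\int\|u_p\|_{L^\infty}^2dt$ is a positive power of $m$, so
the usual $L^2$ estimate loses an exponential factor. Adding a negative
norm of the density fluctuation to the energy reduces the loss to a
power.

\begin{proposition}\label{prop:stability}
Let $\psi$ solve \eqref{eq:NLS} with $\psi(0)=u(0)$. If $P$ is large
enough, depending on $n$, then
$\|\psi-u\|_{L^\infty([0,T];L^2)}\to0$.
\end{proposition}

\begin{proof}
Let $r$ be the residual of $u$. The error $\omega=\psi-u$ solves
\[
 i\d_t\omega+\tfrac12\Delta\omega
 =|u|^2\omega+2\RE(\overline u\omega)u+G,\qquad
 |G|\lesssim|r|+|u||\omega|^2+|\omega|^3.
\]
Write $\overline u_p\omega=\rho_p+i\zeta_p$, with $\rho_p,\zeta_p$ real.
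As the supports are disjoint,
\begin{equation}\label{eq:mass}
 \frac d{dt}\|\omega\|_{L^2}^2\le-4\sum_p\langle\rho_p,\zeta_p\rangle
 +4\|u_\flat\|_{L^\infty}^2\|\omega\|_{L^2}^2
 +2\|G\|_{L^2}\|\omega\|_{L^2}.
\end{equation}

Fix $p$. Let $r_p$ be the residual of $u_p$, let $\phi$ be the quadratic
phase of its beam, and set $\mathbf g=e^{i\phi}\nabla(e^{-i\phi}u_p)$.
Since $u=u_p$ on the support of $u_p$, the potential terms cancel in
$\d_t\rho_p$. Using also
\[
 \IM(\overline u_p\nabla\omega+\overline\omega\nabla u_p)
 =\nabla\zeta_p+2\rho_p\nabla\phi+2\IM(\overline\omega\,\mathbf g),
\]
we obtain
\[
 \d_t\rho_p+\DIV(\rho_p\nabla\phi)=-\tfrac12\Delta\zeta_p
 -\DIV\IM(\overline\omega\,\mathbf g)
 +\IM(\overline u_pG+\overline\omega r_p).
\]
Let $q=(m^{-2}-\Delta)^{-1}\rho_p$ and
$\mathcal N_p=\langle q,\rho_p\rangle
=m^{-2}\|q\|_{L^2}^2+\|\nabla q\|_{L^2}^2$. We pair the last equation
with $2q$. We have
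\[
 \langle q,-\Delta\zeta_p\rangle
 =\langle\rho_p,\zeta_p\rangle-m^{-2}\langle q,\zeta_p\rangle.
\]
Since $\nabla\phi$ is affine, integration by parts gives
$|\langle\nabla q,\rho_p\nabla\phi\rangle|
\le C|\nabla^2\phi|\mathcal N_p$, with an absolute constant. Hence
\begin{multline}\label{eq:density}
 \frac{d\mathcal N_p}{dt}\le\langle\rho_p,\zeta_p\rangle
 +C|\nabla^2\phi|\mathcal N_p
 +m^C\|G\|_{L^2}\mathcal N_p^{1/2}\\
 +2\big(m^{-1}\|u_p\|_{L^\infty}+\|\mathbf g\|_{L^\infty}
 +m\|r_p\|_{L^\infty}\big)\|\omega\|_{L^2}\mathcal N_p^{1/2}.
\end{multline}

The widths of a packet increase, so
$\int|\nabla^2\phi|dt\le\sum_l\int\dot W_l/W_l\le C\log m$. By
Lemma~\ref{lem:heavy}, \eqref{eq:heavy} and the Cauchy--Schwarz
inequality,
\[
 \int\|u_p\|_{L^\infty}dt\lesssim\Lambda,\qquad
 \int\|\mathbf g\|_{L^\infty}dt\lesssim
 \Lambda^2\ell\cdot\Lambda\cdot(\Lambda^3/m)^{1/2}\le1.
\]
Set $\mathcal E=\|\omega\|_{L^2}^2+4\sum_p\mathcal N_p$. The terms
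$\langle\rho_p,\zeta_p\rangle$ in \eqref{eq:mass} and \eqref{eq:density}
cancel. This is where the defocusing sign is used. We get
\[
 \dot{\mathcal E}\le\gamma(t)\mathcal E
 +m^C\|G\|_{L^2}\mathcal E^{1/2},\qquad
 \int_0^T\gamma\le C\log m+O(1).
\]
The set of indices $p$ changes a number of times depending only on $n$,
and always
$\|\omega\|_{L^2}^2\le\mathcal E\le m^C\|\omega\|_{L^2}^2$. The Gronwall
lemma, followed by the Strichartz estimate, yields on any interval
$[0,t]\subset[0,T]$
\[
 Z(t):=\|\omega\|_{L^\infty L^2}+\|\omega\|_{L^3L^6}
 \le m^C\|G\|_{L^1L^2}\lesssim m^C\big(m^{-P}+Z(t)^2+Z(t)^3\big).
\]
Here $C$ does not depend on $P$. For $P>2C+1$, a continuity argument
gives $Z(T)\lesssim m^{C-P}$.
\end{proof}

\section{Norm inflation}\label{sec:inflation}

\subsection{Proof of Theorem~\ref{theo:main}}

Let $k\ge1$. Take $T=k$, $n=80k$, and $P\ge n$ large enough for
Proposition~\ref{prop:stability}. Interpolating the two bounds in
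\eqref{eq:initial},
\[
 \|u(0)-\psi^-(0)\|_{H^{-1/k}}\lesssim m\,\Lambda^{-n/(2k)}=m^{-1}.
\]
Set $\varphi_k=u(0)$ and $t_k=2m^{-1/2}$. By \eqref{eq:final} and
Proposition~\ref{prop:stability}, we can choose $m$ so large that
$L\ge k$, $t_k\le1/k$, $\|\varphi_k-\psi^-(0)\|_{H^{-1/k}}\le1/k$, and
\[
 \sup_{t_k\le t\le k}\Big(\|\psi_k-\psi^+\|_{L^2(|x|\le k)}
 +\|\psi_k-\psi^+\|_{H^{-2}}\Big)\le\frac1k.
\]
The theorem follows.

\subsection{Proof of Theorem~\ref{theo:inflation}}

Let $\mu=1$, and fix $g\in C_c^\infty(\R^2)$ with $\|g\|_{L^2}=1$. For
$j\ge1$, choose $\psi^-(0)\in\Sch$ within $1/j$ of $\varphi$ in $H^s$,
and $\psi^+(0)=jg$. Theorem~\ref{theo:main} gives a smooth solution
$\psi$ and a time $t\in\,]0,1/j]$ with
$\|\psi(0)-\varphi\|_{H^s}\le2/j$ and $|\langle\psi(t),g\rangle|\ge j/2$.
Then $\|\psi(t)\|_{H^\sigma}\ge j/(2\|g\|_{H^{-\sigma}})$ for every
$\sigma\in\R$.

For $\mu=-1$, apply Proposition~\ref{prop:DS} with $\eta=1$,
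$\lambda=0$, and the ground state.

\appendix

\section{Proof of Proposition~\ref{prop:DS}}

Since $E$ is bounded on $L^2$, the Strichartz estimates give the usual
local theory for \eqref{eq:DS} in $C_tL^2\cap L^4_{t,x}$, with
persistence of regularity \cite{GS}. They also give stability: a function
bounded in $L^4_{t,x}$ whose residual is small enough in $L^{4/3}_{t,x}$
is close in $C_tL^2$ to the exact solution with nearby data.

The pseudo-conformal transform of the standing wave,
\[
 Z(t,x)=\frac1t\exp\Big(i\frac{\eta x_1^2+x_2^2}{2t}-\frac{i\kappa}t\Big)
 Q\Big(\frac xt\Big),
\]
is a solution for $t>0$. As $t\to0$, we have $\|Z(t)\|_{H^s}\to0$ for
every $s<0$. Indeed, $Q$ can be approximated in $L^2$ by functions in
$C_c^\infty$, and for these the transform tends to zero in $L^p$ for
every $p<2$.

By density we may take $\varphi\in\Sch$. Let $k\ge1$, and let
$\tau\le1/k$ be such that the solution $v$ with datum $\varphi$ exists
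on $[0,\tau]$. Choose first an integer $J$, and then $t'\in\,]0,\tau[$,
so that
\[
 \sqrt J\,\|Z(\tau)\|_{H^{-k}}>k,\qquad J\,\|Z(t')\|_{H^{-1/k}}<1/k.
\]
For $0\le t\le\tau-t'$, consider
\[
 v(t,x)+\sum_{j=1}^JZ(t'+t,x_1-j\rho,x_2).
\]
This function is bounded in $L^4_{t,x}$ uniformly in $\rho$. As
$\rho\to\infty$, its residual tends to zero in $L^{4/3}_{t,x}$, and its
terms become orthogonal in $H^{-k}$. Take $\rho$ large, and approximate
the initial value in $L^2$ by a Schwartz function. By stability we obtain
a smooth solution $\psi_k$ with
\[
 \|\psi_k(0)-\varphi\|_{H^{-1/k}}<1/k,\qquad
 \|\psi_k(\tau-t')\|_{H^{-k}}>k.
\]
This proves the proposition.

\end{document}
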